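\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Th}{{\rm Th}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cat}{{}^\frown}
\newcommand{\done}[1]{\hfill $\square$ {\scriptsize #1}}

\begin{document}
\setcounter{section}{1}

\begin{center}
{\Large \bf The analytic monadic theory of the real line\\[1mm]
is undecidable in $L$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Assume $V=L$, and let $\cB$ be any family of sets of reals which contains all
analytic sets or all coanalytic sets. We show that the monadic theory of
$({\mathbb R},<)$ with set quantifiers ranging over $\cB$ is undecidable.
In particular, this applies to

\noindent $\bullet\ $ the Boolean algebra generated by the analytic sets, and

\noindent $\bullet\ $ the $\sigma$-algebra generated by the analytic sets.

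\noindent
So Manthe's decidability theorem for the Borel sets cannot be extended to these
classes in ZFC. This answers a question of his.
\end{abstract}

Let $\cB$ be a family of subsets of ${\mathbb R}$. The monadic language of order has
variables for reals, variables for sets, and the symbols $<$, $=$, $\in$. We write
$\Th(\cB)$ for the set of sentences which hold in $({\mathbb R},<)$ when the set
variables range over $\cB$. Rabin \cite{rabin} proved that $\Th(F_\sigma)$ is
decidable. Shelah \cite{shelah} proved under CH that $\Th({\cal P}({\mathbb R}))$ is
undecidable, and Gurevich and Shelah \cite{gs82} removed CH. Manthe \cite{manthe}
confirmed Shelah's conjecture that $\Th({\rm Borel})$ is decidable, and he obtained
decidability for larger algebras of sets from determinacy. On the other hand, Shelah's
argument can be run along a projective well-order of the reals, such as the
$\Delta^1_2$ well-order which exists in $L$ (see \cite[Section 1.2]{manthe} and
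\cite{bgms}).

This leaves the classes between ${\bf \Delta}^1_1$ and ${\bf \Delta}^1_2$. Manthe
\cite[Section 1.4]{manthe} asks whether ZFC proves decidability for such classes, and
he singles out the $\sigma$-algebra $\sigma({\bf \Sigma}^1_1)$ generated by the
analytic sets. He conjectures that the Baire property can replace determinacy in his
theorem, which would give a positive answer for $\sigma({\bf \Sigma}^1_1)$. We show that
the answer is negative: in $L$, decidability is lost as soon as the analytic sets are
admitted.

As in \cite{shelah} and \cite{gs84}, we represent the elements of a Boolean-valued
structure by countable sets, and we test relations between them by asking for perfect
sets in which they are dense. Shelah's parameter, which is built like a Bernstein set,
has to be replaced. We use two unions of $\aleph_1$ many Cantor sets, attached to the
pointwise definable levels of $L$. Any given countable set behaves regularly on the
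Cantor sets of all but countably many levels, and one additional quantifier discards
the exceptional levels. The unions are coanalytic because, apart from countably many
points, each point codes the level to which it belongs. This way of lowering complexity
goes back to Erd\H{o}s, Kunen and Mauldin, and to Miller \cite{miller}.

A perfect set is always understood to be non-empty, and ``$X$ is dense in $C$'' means
that $X \cap C$ is dense in $C$. Both notions are expressible in the monadic language.

Two known facts will be used. The first is a variant of the usual construction of a thin
coanalytic set (cf.\ \cite{kechris}), and it is the only place where $V=L$ enters.

\begin{lemma}\label{thin}
Assume $V=L$. There is an uncountable coanalytic set $H \subseteq 2^\omega$ such that

\noindent {\rm (a)} every analytic subset of $H$ is countable, and

\noindent {\rm (b)} every subset of $\omega$ is recursive in all but countably many
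$x \in H$.
\end{lemma}

{\sc Proof.} Let $B$ be the set of all $\beta<\omega_1$ such that
$L_\beta \models {\rm ZF}^-$ and every element of $L_\beta$ is definable over $L_\beta$
without parameters. Let $x_\beta \in 2^\omega$ code the theory of $L_\beta$, and put
$H=\{x_\beta : \beta \in B\}$. Distinct elements of $B$ have distinct theories.

The set $B$ is unbounded in $\omega_1$. Otherwise $\gamma=\sup B$ is a countable ordinal
which is definable in $L_{\omega_2}$. The Skolem hull of $\emptyset$ in $L_{\omega_2}$
then includes $\gamma+1$. By condensation it collapses to some $L_\beta$, and we get
$\beta \in B$ and $\beta>\gamma$, which is absurd. So $H$ is uncountable. Every
$z \subseteq \omega$ belongs to $L_\beta$ for all but countably many $\beta \in B$, and
then $z$ is recursive in $x_\beta$. This gives (b).

A complete consistent extension $x$ of ${\rm ZF}^- + V=L$ has a pointwise definable
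model $M_x$, which is unique up to isomorphism and has a presentation uniformly recursive
in $x$. We have $x \in H$ iff $M_x$ is well-founded, so $H$ is coanalytic. The ordinals
of $M_{x_\beta}$ have order type $\beta$. Hence (a) follows from the boundedness theorem
for analytic sets of well-orders.
\done{Lemma \ref{thin}}

\bigskip
By a graph we mean a non-empty set $I$ with a reflexive and symmetric relation $R$. To a
finite graph we associate the structure
$${\frak A}(I,R)=({\cal P}(I);\sqsubseteq,\sim),$$
where $\sqsubseteq$ is inclusion, and $a \sim b$ iff $(i,j) \in R$ for some $i \in a$
and $j \in b$. Let ${\cal L}$ be the first order language, without equality, whose
symbols are $\sqsubseteq$ and $\sim$. The second fact is a reformulation of a theorem of
Lavrov.

\begin{lemma}\label{graphs}
No recursive set of ${\cal L}$-sentences contains every sentence which is true in some
${\frak A}(I,R)$ and omits every sentence which has no model.
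\end{lemma}

{\sc Proof.} By \cite{lavrov} (see also \cite{eltt}), the first order sentences which
are true in some finite graph are recursively inseparable from those which are true in
no graph. In ${\cal L}$, write $a \approx b$ for
$a \sqsubseteq b \wedge b \sqsubseteq a$. Call $a$ an atom if $a \sim a$ and every
$b \sqsubseteq a$ with $b \sim b$ satisfies $a \sqsubseteq b$. Given a sentence $\psi$
about graphs, let $\psi'$ be the ${\cal L}$-sentence which says that $\sim$ is
symmetric, that $\approx$ is an equivalence relation respected by $\sim$, that there is
an atom, and that $\psi$ holds of the atoms when $R$ and $=$ are read as $\sim$ and
$\approx$.

The atoms of ${\frak A}(I,R)$ are the singletons. So if $\psi$ holds in $(I,R)$, then
$\psi'$ holds in ${\frak A}(I,R)$. Conversely, in any model of $\psi'$ the atoms modulo
$\approx$ form a graph which satisfies $\psi$.
\done{Lemma \ref{graphs}}

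\bigskip
Here is our theorem. No closure properties are required of $\cB$.

\begin{thm}\label{main}
Assume $V=L$. Let $\cB \subseteq {\cal P}({\mathbb R})$ contain all analytic sets or all
coanalytic sets. Then $\Th(\cB)$ is undecidable.
\end{thm}

{\sc Proof.} We treat the case that $\cB$ contains all coanalytic sets. In the other
case, replace $y \in S_0$ and $y \in S_1$ by their negations in the formulas below, and
use the complements of the sets $S_0$, $S_1$ which we construct. In both cases $\cB$
contains all countable sets and all closed sets.

We first assign a monadic sentence $\theta^*$ to each ${\cal L}$-sentence $\theta$. Fix
four set variables $S_0$, $S_1$, $D_0$, $D_+$, which will serve as parameters. Let
$\Phi(Y,X,X')$ be the following monadic formula.

\begin{quote}
For every $Z$ there is a perfect set $C$ such that $X$ and $X'$ are dense in $C$, and
either

(0) $C \subseteq S_0$ and $Y \setminus Z$ is dense in $C$, or

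(1) $C \subseteq S_1$ and $Y \cap Z$ is dense in $C$.
\end{quote}

\noindent
Boolean combinations of set variables are abbreviations, so we need not assume that they
belong to $\cB$. A {\em name} is a set $X \in \cB$ with $X \subseteq D_+$. A
{\em condition} is a set $Y \in \cB$ with $Y \subseteq D_0$ and $\Phi(Y,D_+,D_+)$. For a
condition $Y$ and an ${\cal L}$-formula $\varphi$ with names as parameters we define
$Y \Vdash \varphi$ as in Robinson's finite forcing. Here $Y'$ ranges over conditions.
$$
\begin{array}{lcl}
Y \Vdash X \sim X' & {\rm iff} & \Phi(Y',X,X') \mbox{ for all } Y' \subseteq Y,\\
Y \Vdash X \sqsubseteq X' & {\rm iff} &
\neg\Phi(Y',X \setminus X',X \setminus X') \mbox{ for all } Y' \subseteq Y,\\
Y \Vdash \varphi \wedge \psi & {\rm iff} & Y \Vdash \varphi \mbox{ and } Y \Vdash \psi,\\
Y \Vdash \neg\varphi & {\rm iff} & \mbox{no } Y' \subseteq Y \mbox{ forces } \varphi,\\
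Y \Vdash \exists v \, \varphi(v) & {\rm iff} &
Y \Vdash \varphi(X) \mbox{ for some name } X.
\end{array}
$$
For each $\varphi$ this is a monadic formula, which can be computed from $\varphi$. By
induction, whatever is forced by $Y$ is forced by every condition contained in $Y$. Let
$\theta^*$ say that there are $S_0$, $S_1$, $D_0$, $D_+$ for which some condition forces
$\theta$.

\bigskip
{\bf Claim 1.} If $\theta^* \in \Th(\cB)$, then $\theta$ has a model.

\bigskip
{\sc Proof.} Fix parameters and a condition $Y_0 \Vdash \theta$. Every condition
contains one which forces a given formula or its negation. So by bookkeeping we find
conditions $Y_0 \supseteq Y_1 \supseteq \cdots$ and a non-empty countable set ${\cal X}$
of names with the following two properties, for all formulas with parameters in
${\cal X}$. Some $Y_n$ forces $\varphi$ or $\neg\varphi$. If
$Y_n \Vdash \exists v\,\varphi(v)$, then $Y_n \Vdash \varphi(X)$ for some
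$X \in {\cal X}$.

Make ${\cal X}$ into an ${\cal L}$-structure by declaring an atomic formula true iff some
$Y_n$ forces it. By induction on formulas, the same equivalence holds for all formulas
with parameters in ${\cal X}$. Hence ${\cal X} \models \theta$.
\done{Claim 1}

\bigskip
In view of Lemma \ref{graphs} and Claim 1, it remains to show that
$\theta^* \in \Th(\cB)$ whenever $\theta$ holds in some ${\frak A}(I,R)$. So let us fix a
finite graph $(I,R)$ with $I=\{1,\ldots,m\}$, and a set $H$ as in Lemma \ref{thin}. We
have to construct suitable parameters.

Let $A$ be the alphabet consisting of the {\em digits} $0,1,\ldots,m$ and two
{\em markers} ${\sf b}_0$, ${\sf b}_1$. We identify $A^\omega$ with a compact set of
reals by means of a homeomorphism. For a finite word $w$, let $[w]$ be the set of all
$y \in A^\omega$ which extend $w$. For a finite or infinite word $u$, let $c(u)$ be the
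binary sequence which lists the subscripts of the markers in $u$. A {\em node} is a
finite word which is empty or ends with a marker. For $\ell \leq m$ put
$$D_\ell=\{w\ell^\omega : w \mbox{ is a node}\},$$
and let $D_+=D_1 \cup \cdots \cup D_m$ and $D=D_0 \cup D_+$. These sets are countable,
and each point of $D$ determines its $w$ and its $\ell$. For $X \subseteq {\mathbb R}$ we
write
$$X^\ell=\{w : w \mbox{ is a node and } w\ell^\omega \in X\}.$$
For $x \in 2^\omega$, let $W_x$ be the set of nodes $w$ such that $c(w)$ is an initial
segment of $x$. Finally, let $\Sigma=\{0,\ldots,m\} \times \omega$.

\bigskip
{\bf Claim 2.} There are nodes $w^x_\sigma \in W_x$, for $x \in 2^\omega$ and
$\sigma \in \Sigma^{<\omega}$, such that each map $x \mapsto w^x_\sigma$ is Borel and the
following hold.

(a) $w^x_{\sigma\cat(\ell,n)}$ extends the word $w^x_\sigma\,\ell^{n+1}\,{\sf b}$ for
some marker ${\sf b}$.

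(b) If $P$ is a set of nodes which is recursive in $x$, then there is $r<\omega$ such
that $w^x_\tau \in P \Leftrightarrow w^x_\sigma \in P$ whenever $lh(\sigma) \geq r$ and
$\tau \supseteq \sigma$.

\bigskip
{\sc Proof.} Fix $x$. In this proof, an extension of a node is a not necessarily proper
extension which lies in $W_x$. Let $P_0,P_1,\ldots$ be the standard list of the sets of
nodes which are recursively enumerable in $x$. The $r$-{\em pattern} of a node $w$ is
$\{q<r : w \in P_q\}$. Call $w \in W_x$ $r$-{\em stable} if every extension of $w$ has a
further extension with the same $r$-pattern as $w$.

We choose $w_\sigma$ so that it is $lh(\sigma)$-stable, starting with the empty node.
Suppose that $w_\sigma$ has been chosen, and let $r=lh(\sigma)$ and $(\ell,n) \in \Sigma$.
Let $v=w_\sigma\,\ell^{n+1}\,{\sf b}$, where ${\sf b}$ is the marker for which
$v \in W_x$. Choose an extension $u$ of $v$ for which the set of $(r+1)$-patterns of
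extensions of $u$ is minimal under inclusion. As $w_\sigma$ is $r$-stable, $u$ has an
extension $w$ with the same $r$-pattern as $w_\sigma$. By the minimality of $u$, every
extension of $w$ has a further extension with the $(r+1)$-pattern of $w$.

Thus $v$ has an $(r+1)$-stable extension with the same $r$-pattern as $w_\sigma$. Let
$w_{\sigma\cat(\ell,n)}$ be the first such extension in a fixed enumeration of the nodes.
This choice is arithmetical in $x$, and (a) holds. If $P=P_q$, then (b) holds with
$r=q+1$.
\done{Claim 2}

\bigskip
We drop the superscript $x$ when it is clear. Part (a) has two consequences which we use
freely. If $\sigma$ and $\tau$ are incomparable, then so are $w_\sigma$ and $w_\tau$.
Moreover, $w_\rho\ell^\omega \in [w_\tau]$ iff $\tau \subseteq \rho$; for if
$\rho \subsetneq \tau$, then $w_\tau$ has a marker after $w_\rho$.

A {\em kind} is a triple $k=(i,j,\varepsilon)$ with $(i,j) \in R$ and
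$\varepsilon \in \{0,1\}$. We call $\varepsilon$ its {\em type}. Partition $\omega$ into
infinite sets $N_k$, one for each kind, and put
$$\Sigma_k=\{0,i,j\} \times N_k.$$
The sets $\Sigma_k$ are pairwise disjoint. For $x \in H$ and
$\sigma \in \Sigma^{<\omega}$, let $G(x,\sigma,k)$ consist of the points
$$w^x_\tau\ell^\omega \qquad
(\tau \in \sigma\cat\Sigma_k^{<\omega},\ \ell \in \{0,i,j\})$$
together with the points
$$\bigcup_{n<\omega} w^x_{\sigma\cat(z \upharpoonright n)} \qquad
(z \in \Sigma_k^\omega).$$
We call this set an $x$-{\em block} of type $\varepsilon$. The points in the first list
are exactly the points of the block which lie in $D$. A point $y$ in the second list has
infinitely many markers and satisfies $c(y)=x$. For each $x$ there are only countably
many $x$-blocks. The remaining two parameters are
$$S_\varepsilon = D \cup \bigcup\{G : G \mbox{ is an $x$-block of type }
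\varepsilon \mbox{ for some } x \in H\} \qquad (\varepsilon=0,1).$$

\bigskip
{\bf Claim 3.} (a) Let $G=G(x,\sigma,k)$, where $k=(i,j,\varepsilon)$. Then
$G \cap [w_\tau]=G(x,\tau,k)$ for all $\tau \in \sigma\cat\Sigma_k^{<\omega}$. The set
$G$ is perfect, and $D_0$, $D_i$, $D_j$ are dense in $G$.

(b) A block of type $0$ and a block of type $1$ intersect in a subset of $D$.

(c) $S_0$ and $S_1$ are coanalytic.

(d) Every perfect $C \subseteq S_\varepsilon$ has a non-empty relatively clopen subset
which is contained in a block of type $\varepsilon$.

\bigskip
{\sc Proof.} (a) Put $T=\sigma\cat\Sigma_k^{<\omega}$. The first assertion follows from
the remarks after Claim 2. For $\tau \in T$ the set
$$F_\tau=\{w_\tau\ell^\omega : \ell \in \{0,i,j\}\} \cup
\bigcup_{s \in \Sigma_k}[w_{\tau\cat s}]$$
is closed, because $[w_{\tau\cat(\ell,n)}]$ converges to $w_\tau\ell^\omega$ as
$n \to \infty$. It includes $G \cap [w_\tau]$. So if $y$ is in the closure of $G$ and
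$y \in [w_\tau]$, then $y \in F_\tau$. Applying this repeatedly, starting with
$\tau=\sigma$, we find that $y$ is in one of the two lists. Hence $G$ is closed.

Every neighborhood of a point of $G$ includes $[w_\tau]$ for some $\tau \in T$. For a
point in the first list this follows from the convergence just noted, and for a point in
the second list it is clear. So the neighborhood contains the points $w_\tau0^\omega$,
$w_\tau i^\omega$, $w_\tau j^\omega$ of $G$, of which at least two are distinct. This
proves (a).

(b) A point $y \notin D$ of a block $G(x,\sigma,k)$ determines $x=c(y)$. It then
determines the sequence $\sigma\cat z \in \Sigma^\omega$ from which it arises. A tail of
this sequence lies in $\Sigma_k$, so $y$ determines $k$.

(c) A point $y \notin D$ belongs to $S_\varepsilon$ iff it has infinitely many markers,
$c(y) \in H$, and for some $\sigma$ and some $k$ of type $\varepsilon$,
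$$\forall n \ \exists \tau \in \sigma\cat\Sigma_k^{\,n} \ \ y \in [w^{c(y)}_\tau].$$
The requirement $c(y) \in H$ is coanalytic, and the others are Borel.

(d) The set $\{c(y) : y \in C \setminus D\}$ is an analytic subset of $H$. It is
therefore countable. So $C$ is covered by countably many blocks of type $\varepsilon$ and
countably many singletons. Now apply the Baire category theorem to $C$.
\done{Claim 3}

\bigskip
In particular, all four parameters belong to $\cB$. Our next task is to compute $\Phi$
for these parameters. An $x$-{\em cone} is a set of the form
$\{w^x_\tau : \tau \supseteq \sigma\}$, where $\sigma \in \Sigma^{<\omega}$. Call a set of
nodes {\em large} if it includes an $x$-cone for uncountably many $x \in H$. The set of
all nodes is large, and the empty set is not.

\bigskip
{\bf Claim 4.} If $P_0 \cup P_1$ is large, then $P_0$ or $P_1$ is large.

\bigskip
{\sc Proof.} There are uncountably many $x \in H$ such that $P_0$ is recursive in $x$ and
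$P_0 \cup P_1$ includes an $x$-cone. By Claim 2(b), a smaller $x$-cone is then included
in $P_0$ or disjoint from $P_0$. In the latter case it is included in $P_1$. One of the
two cases occurs uncountably often.
\done{Claim 4}

\bigskip
{\bf Claim 5.} Let $Y \subseteq D_0$ and $X,X' \subseteq D_+$. Then $\Phi(Y,X,X')$ holds
iff $Y^0 \cap X^i \cap (X')^j$ is large for some $(i,j) \in R$.

\bigskip
{\sc Proof.} Suppose first that $P=Y^0 \cap X^i \cap (X')^j$ is large, where
$(i,j) \in R$, and let $Z$ be given. By Claim 4, one of $P \setminus Z^0$ and
$P \cap Z^0$ is large. Put $\varepsilon=0$ in the first case and $\varepsilon=1$
otherwise. Choose $x \in H$ and $\sigma$ such that the $x$-cone above $\sigma$ is
included in that large set, and let $C=G(x,\sigma,(i,j,\varepsilon))$. Then
$C \subseteq S_\varepsilon$, $C \cap D_i \subseteq X$, and $C \cap D_j \subseteq X'$.
Also $C \cap D_0$ is included in $Y \setminus Z$ if $\varepsilon=0$, and in $Y \cap Z$ if
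$\varepsilon=1$. By Claim 3(a), $C$ is as required by $\Phi$.

Now suppose that $Y^0 \cap X^i \cap (X')^j$ is large for no $(i,j) \in R$. Let $H_0$ be
the set of all $x \in H$ such that

\smallskip
$\bullet\ $ one of the sets $Y^0$, $X^\ell$, $(X')^\ell$ $(\ell \in I)$ is not recursive
in $x$, or

$\bullet\ $ $Y^0 \cap X^i \cap (X')^j$ includes an $x$-cone for some $(i,j) \in R$.

\smallskip
\noindent
Then $H_0$ is countable. List all $x$-blocks with $x \in H_0$ as $G_0,G_1,\ldots$ (the
list is empty if $H_0$ is). Let $Z$ be the set of those $y \in Y$ which lie in some
$G_n$, and for which the first such $G_n$ has type $0$. As $Z$ is countable,
$Z \in \cB$. We show that $Z$ witnesses the failure of $\Phi(Y,X,X')$.

Assume that $C$ is perfect, that $X$ and $X'$ are dense in $C$, and that $C$ satisfies
clause $(\varepsilon)$ of $\Phi$. These properties pass to non-empty relatively clopen
subsets of $C$. So by Claim 3(d) we may assume that $C \subseteq G(x,\sigma,k)$, where
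$x \in H$ and $k=(i,j,\varepsilon)$.

\smallskip
{\em Case 1.} $x \in H_0$. Then $G(x,\sigma,k)=G_n$ for some $n$. By Claim 3(a) and (b),
the intersection of $G_n$ with the union of those $G_p$, $p<n$, which have type
$1-\varepsilon$ is closed and countable. Shrinking $C$ again, we may assume that $C$
misses it. For every $y \in Y \cap C$, the first block in our list which contains $y$ now
has type $\varepsilon$. So $Y \cap C \subseteq Z$ if $\varepsilon=0$, and
$Y \cap C \cap Z=\emptyset$ if $\varepsilon=1$. This contradicts clause $(\varepsilon)$.

\smallskip
{\em Case 2.} $x \notin H_0$. Choose $r$ as in Claim 2(b), simultaneously for the
finitely many sets $Y^0$, $X^\ell$, $(X')^\ell$. As $C$ is uncountable, it has a point
outside $D$. This point lies in $[w_\tau]$ for some
$\tau \in \sigma\cat\Sigma_k^{<\omega}$ with $lh(\tau) \geq r$. The set
$C \cap [w_\tau]$ is non-empty and open in $C$, so it contains a point of $Y$, a point of
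$X$, and a point of $X'$. All three lie in $D \cap G(x,\tau,k)$. They therefore have the
form
$$w_\rho\,0^\omega \in Y, \qquad w_{\rho'}\,(i')^\omega \in X, \qquad
w_{\rho''}\,(j')^\omega \in X',$$
where $\rho$, $\rho'$, $\rho''$ extend $\tau$ and $i',j' \in \{i,j\}$. By the choice of
$r$, the whole $x$-cone above $\tau$ is included in $Y^0 \cap X^{i'} \cap (X')^{j'}$. But
$(i',j') \in R$, since $R$ is reflexive and symmetric. Hence $x \in H_0$, a
contradiction.
\done{Claim 5}

\bigskip
Taking $X=X'=D_+$, we see that $Y \subseteq D_0$ is a condition iff $Y^0$ is large. In
particular, $D_0$ is a condition. Say that a condition $Y$ {\em evaluates} a name $X$
{\em as} $a \subseteq I$ if $Y^0 \subseteq X^\ell$ for all $\ell \in a$ and
$Y^0 \cap X^\ell=\emptyset$ for all $\ell \in I \setminus a$. Smaller conditions then
evaluate $X$ in the same way. Every condition evaluates $\bigcup_{\ell \in a}D_\ell$ as
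$a$. Given any name $X$, by $m$ applications of Claim 4 every condition contains one
which evaluates $X$.

\bigskip
{\bf Claim 6.} Let $Y$ be a condition which evaluates the names $X_1,\ldots,X_p$ as
$a_1,\ldots,a_p$. Then for every ${\cal L}$-formula $\varphi$,
$$Y \Vdash \varphi(X_1,\ldots,X_p) \quad {\rm iff} \quad
{\frak A}(I,R) \models \varphi(a_1,\ldots,a_p).$$

{\sc Proof.} We use induction on $\varphi$, for all $Y$ at once. Suppose that $Y$
evaluates $X$, $X'$ as $a$, $a'$, and let $Y' \subseteq Y$ be a condition. The set
$(Y')^0 \cap X^i \cap (X')^j$ equals $(Y')^0$ if $i \in a$ and $j \in a'$, and it is
empty otherwise. So by Claim 5, $\Phi(Y',X,X')$ holds iff $a \sim a'$. Since $Y$
evaluates $X \setminus X'$ as $a \setminus a'$ and $R$ is reflexive, we likewise see that
$\Phi(Y',X \setminus X',X \setminus X')$ holds iff $a \not\subseteq a'$. This settles the
atomic case.

Conjunction is immediate. So is negation, because the induction hypothesis applies to
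every condition contained in $Y$.

Consider $\exists v\,\varphi$. If $a$ is a witness in ${\frak A}(I,R)$, then by the
induction hypothesis $Y$ forces $\varphi$ of the name $\bigcup_{\ell \in a}D_\ell$.
Conversely, suppose that $Y$ forces $\varphi$ of some name $X$. Pick a condition
$Y' \subseteq Y$ which evaluates $X$, say as $a$. Then $Y'$ still forces $\varphi$ of
$X$, and by the induction hypothesis $a$ is a witness in ${\frak A}(I,R)$.
\done{Claim 6}

\bigskip
If ${\frak A}(I,R) \models \theta$, then $D_0 \Vdash \theta$ by Claim 6, and so
$\theta^* \in \Th(\cB)$. Together with Claim 1, this shows that
$\{\theta : \theta^* \in \Th(\cB)\}$ contains every sentence which is true in some
${\frak A}(I,R)$ and omits every sentence without a model. By Lemma \ref{graphs} this set
is not recursive. As $\theta \mapsto \theta^*$ is recursive, $\Th(\cB)$ is undecidable.
\done{Theorem \ref{main}}

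\bigskip
Only the quantifiers over $S_0$ and $S_1$ had to range beyond countable sets and closed
sets. So in $L$ Rabin's theory $\Th(F_\sigma)$ already becomes undecidable if its
formulas may be preceded by two existential quantifiers over coanalytic sets.

\begin{cor}\label{indep}
Let $\cB$ be the Boolean algebra or the $\sigma$-algebra generated by the analytic sets.
Then $\Th(\cB)$ is undecidable in $L$, and there it differs from $\Th({\rm Borel})$. If
projective determinacy is consistent with {\rm ZFC}, then the decidability of $\Th(\cB)$
is independent of {\rm ZFC}.
\end{cor}

{\sc Proof.} By \cite[Sections 1 and 1.2]{manthe}, ZFC proves that $\Th({\rm Borel})$ is
decidable, and projective determinacy implies that $\Th(\cB)$ is decidable for both
algebras. The rest is Theorem \ref{main}.
\done{Corollary \ref{indep}}

\bigskip
Both algebras consist of sets with the Baire property, and both are sufficiently stable
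in the sense of \cite[Section 1.2]{manthe}. So each of them is a counterexample in $L$ to
the conjecture mentioned at the beginning. Theorem \ref{main} also applies to the
$C$-sets and to the universally Baire sets.

We close with two questions which our argument does not answer. It yields undecidability,
but it does not determine the degree of the theory: is true second order arithmetic
reducible to $\Th(\sigma({\bf \Sigma}^1_1))$ in $L$? And it needs every real to be
computed by almost all members of a thin coanalytic set: does
$\Th(\sigma({\bf \Sigma}^1_1))$ remain undecidable after $\aleph_1$ Cohen reals are added
to $L$?

\end{document}
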